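# A short proof that mixture power-one tests are nearly minimax

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fellouris and Tartakovsky showed that, against finitely many alternatives, a suitable mixture likelihood ratio test minimizes the maximal Kullback–Leibler information up to $o(1)$. We give a short proof that uses neither nonlinear renewal theory nor any result on Bayes or optimal stopping rules. A telescoping sum bounds the expected sample size of every test in terms of the all-time maximum of the likelihood ratio under the null. The lower bound then reduces to a pointwise inequality, and attainment to a union bound.

## 1. The theorem

Under $P_i$, $i=0,\dots,K$, let $X_1,X_2,\dots$ be i.i.d. with law $F_i$. The laws are distinct and have densities $\ell_i=dF_i/dF_0$, so that $\ell_0=1$. For $1\le i\le K$ put
$$
\Lambda^i_n=\prod_{k=1}^n\ell_i(X_k),\qquad \Lambda^i_0=1,\qquad I_i=E_i\log\ell_i(X_1)>0 .
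$$
Sums and maxima over $i$ run over $1,\dots,K$. A *test* is a stopping time $T\le\infty$ of the filtration $\mathcal F_n=\sigma(X_1,\dots,X_n)$. Let $\mathcal C_\alpha$ be the class of tests with $P_0(T<\infty)\le\alpha$. We write $a\wedge b=\min(a,b)$ and $E[Y;B]=E[Y\mathbf 1_B]$.

The hypothesis is that of [FT12]:

> **(H)** For each $i\ge1$, under $P_i$ the variable $\log\ell_i(X_1)$ is non-arithmetic and has a finite second moment.

(This variable is $Z_1^i$ in [FT12]. The superscript is dropped in their Theorem 2.2 but appears in their Corollary 2.1, on which that theorem rests.)

For $x>1$ define the one-sided sequential probability ratio test and its overshoot by
$$
\tau_i(x)=\inf\{n:\Lambda_n^i\ge x\},\qquad R_i(x)=\log\bigl(\Lambda^i_{\tau_i(x)}/x\bigr).
$$
Under (H), the classical renewal theorem for random walks [W82, Chapter 2] says that $E_i\tau_i(x)<\infty$ and that the limits
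$$
\delta_i=\lim_{x\to\infty}E_ie^{-R_i(x)}>0,\qquad \varkappa_i=\lim_{x\to\infty}E_iR_i(x)<\infty
$$
exist. This fact defines the constants in the theorem, and it is the only renewal theory we use. A change of measure and Wald's identity restate it as
$$
x\,P_0(\tau_i(x)<\infty)=E_ie^{-R_i(x)}=\delta_i+o(1),\tag{1}
$$
$$
I_iE_i\tau_i(x)=\log x+E_iR_i(x)=\log x+\varkappa_i+o(1).\tag{2}
$$

Set $w_i=e^{\varkappa_i}$ and $C=\sum_i w_i\delta_i$. The mixture test and its error probability are
$$
T_A=\inf\Bigl\{n\ge1:\sum_i w_i\Lambda_n^i\ge A\Bigr\},\qquad \alpha_A=P_0(T_A<\infty).
$$
Normalizing the weights to $p_i^0=w_i/\sum_jw_j$, as in [FT12], only rescales $A$.

**Theorem 1** (Fellouris and Tartakovsky [FT12, Theorem 2.2]). *Assume (H). Then*
$$
\inf_{T\in\mathcal C_\alpha}\ \max_i\ I_iE_iT=|\log\alpha|+\log\Bigl(\sum_i\delta_ie^{\varkappa_i}\Bigr)+o(1)\qquad(\alpha\to0).\tag{3}
$$
*The mixture test attains this value. More precisely, if $A$ is chosen so that $\alpha_A=\alpha$, then*
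$$
I_iE_iT_A=\log(C/\alpha)+o(1)\qquad\text{for every } i .\tag{4}
$$

This finite-alternative theorem is the main result of [FT12]. That paper also states an analogue for a continuous exponential family, with the details of the lower bound omitted. That is a separate statement and is not treated here.

## 2. Previous proofs and what is new

For $K=1$, the test $\tau_1(x)$ is exactly optimal [CRS71, pp. 107–108]. For exponential families, Pollak [P78] proved that mixture tests are minimax up to $O(1)$. I know two routes to the $o(1)$ result for finitely many alternatives.

* The argument of [FT12] treats the logarithm of the mixture as a perturbed random walk. It checks the hypotheses of two nonlinear renewal theorems (Lemmas 2.1–2.4), and then obtains the lower bound from an auxiliary Bayes problem (Lemma 2.5 and the Appendix). See also the remark at the end of Section 5.
* The sequel [FT13] proves a two-sided version. It combines nonlinear renewal theory with Lorden's theorem [L77] on nearly Bayes sequential tests. The survey [BT24] describes this method and calls the proofs of Lorden's results "extremely tedious".

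**What is new** is the proof in Sections 3 and 4. It replaces both nonlinear renewal theory and the Bayes analysis by two elementary lemmas: a geometric series estimate and the telescoping identity (6). It does not assume the optimality result for $K=1$. To my knowledge, identity (6) for arbitrary tests, and its use for composite alternatives, are new.

The same lemmas give a nonasymptotic near-optimality bound for every mixture test, with no moment or non-lattice assumption. This is Theorem 2, which is not needed for Theorem 1.

Several ingredients have precedents. The constant $L_i=\delta_iI_i$ below is Lorden's $L$-number [L77]. Its expression through a supremum is an instance of Goldie's implicit renewal formula [G91], which we rederive. Running suprema have been used to solve optimal stopping problems, for example in [BF03]. The pointwise minimization in (10) is the Neyman–Pearson argument, and (13) is the usual "single big jump" estimate.

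## 3. Two lemmas

For $i\ge1$ define the future maxima
$$
U_n^i=\sup_{k\ge n}\Lambda_k^i,\qquad U^i_\infty=0,\qquad U^i=U_0^i,
$$
and put
$$
V_i=w_iU^i,\qquad V=\sum_iV_i,\qquad D=V-\max_iV_i .
$$
Each $V_i$ has infinite mean under $P_0$, by (1). The first lemma says that the sum becomes integrable once its largest term is removed.

**Lemma 1.** *For each $i\ge1$, $\Lambda_n^i\to0$ $P_0$-almost surely. Moreover, $E_0D<\infty$.*

*Proof.* For distinct $i,j\in\{0,\dots,K\}$,
$$
\rho_{ij}:=\int\sqrt{\ell_i\ell_j}\,dF_0=1-\tfrac12\int\bigl(\sqrt{\ell_i}-\sqrt{\ell_j}\bigr)^2dF_0<1 .
$$
Let $\rho<1$ be the largest of these numbers. For $i\ge 1$ we have $E_0\sum_n\sqrt{\Lambda^i_n}\le\sum_n\rho^n<\infty$, which gives the first claim.

For distinct $i,j\ge1$ and $m\le n$, independence gives
$$
E_0\sqrt{\Lambda^i_m\Lambda^j_n}=\rho_{ij}^{\,m}\rho_{0j}^{\,n-m}\le\rho^n .
$$
Bounding each supremum by a sum, we get
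$$
E_0\sqrt{U^iU^j}\le\sum_{m,n\ge0}\rho^{\max(m,n)}<\infty .
$$
If $V_k$ is the largest of the $V_i$, then $V_j\le\sqrt{V_jV_k}$ for all $j\ne k$. Hence $D\le\sum_{i<j}\sqrt{V_iV_j}$, which is integrable. ∎

In particular, $P_0$-almost surely, the supremum $U^i$ is finite and attained, $U_n^i\downarrow0$, and
$$
\{\tau_i(x)<\infty\}=\{U^i\ge x\}.\tag{5}
$$

**Lemma 2.** *Let $L_i=E_0(1-U_1^i)^+$. Then $L_i>0$, and every test $T$ satisfies*
$$
L_i\,E_iT=E_0\bigl[U^i-U^i_T\bigr]\ \ge\ E_0[U^i;\,T=\infty].\tag{6}
$$
*Under (H), we also have $L_i=\delta_iI_i$ and*
$$
E_0[U^i\wedge x]=\delta_i(\log x+\varkappa_i+1)+o(1)\qquad(x\to\infty).\tag{7}
$$

*Proof.* We drop the superscript $i$. Since $U_n=\max(\Lambda_n,U_{n+1})$,
$$
U_n-U_{n+1}=\Lambda_n\xi_n,\qquad\text{where}\quad \xi_n=\Bigl(1-\sup_{k>n}\prod_{m=n+1}^k\ell_i(X_m)\Bigr)^+ .
$$
Under $P_0$, the variable $\xi_n$ is independent of $\mathcal F_n$ and has mean $L_i$. This mean is positive, because $\sum_n\Lambda_n\xi_n=U\ge1$. As $\{T>n\}\in\mathcal F_n$,
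$$
E_0[U_n-U_{n+1};\,T>n]=L_i\,E_0[\Lambda_n;\,T>n]=L_i\,P_i(T>n).
$$
Sum these nonnegative terms over $n\ge0$. The left side telescopes to $E_0[U-U_T]$, and the right side sums to $L_iE_iT$. The inequality in (6) holds because $U_T\le U$ and $U_\infty=0$.

Now take $T=\tau_i(x)$. If $T$ is finite, the maximum of $\Lambda_n$ cannot occur before $T$, so $U_T=U$. Thus (5) and (6) give $L_iE_i\tau_i(x)=E_0[U;\,U<x]$. By (1) and (2),
$$
E_0[U\wedge x]=L_iE_i\tau_i(x)+xP_0(U\ge x)=\frac{L_i}{I_i}(\log x+\varkappa_i)+\delta_i+o(1).\tag{8}
$$
On the other hand, (1) and (5) give
$$
E_0[U\wedge x]=\int_0^xP_0(U\ge t)\,dt\sim\delta_i\log x .
$$
Hence $L_i=\delta_iI_i$, and (8) becomes (7). ∎

## 4. Proof of Theorem 1

**Lower bound.** We have, pointwise,
$$
V\wedge A\ \ge\ \sum_i(V_i\wedge A)-D\,\mathbf 1\{V>A\}.
$$
Indeed, if $V\le A$, both sides equal $V$. If $V>A$, the term with the largest $V_i$ is at most $A$, and the other terms total at most $D$.

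By Lemma 1 and dominated convergence, $E_0[D;V>A]\to0$ as $A\to\infty$. By (7) with $x=A/w_i=Ae^{-\varkappa_i}$, we have $E_0[V_i\wedge A]=w_i\delta_i(\log A+1)+o(1)$. Therefore
$$
E_0[V\wedge A]\ge C(\log A+1)+o(1).\tag{9}
$$

Let $T\in\mathcal C_\alpha$. Multiply (6) by $w_i$, sum over $i$, and use $L_i=\delta_iI_i$:
$$
\sum_iw_i\delta_i\,I_iE_iT+A\alpha\ \ge\ E_0\bigl[V\,\mathbf 1\{T=\infty\}+A\,\mathbf 1\{T<\infty\}\bigr]\ \ge\ E_0[V\wedge A].\tag{10}
$$
Take $A=C/\alpha$, apply (9), and divide by $C$. With $q_i=w_i\delta_i/C$, this gives
$$
\sum_iq_i\,I_iE_iT\ \ge\ \log(C/\alpha)+o(1),\tag{11}
$$
where the $o(1)$ does not depend on $T$. The $q_i$ are positive and sum to one, so (11) proves "$\ge$" in (3).

**Attainment.** The mixture is at least each of its terms, so $T_A\le\tau_i(A/w_i)$ for large $A$. By (2),
$$
I_iE_iT_A\le\log A+o(1).\tag{12}
$$
If $T_A<\infty$, then $\max_iV_i+D=V\ge A$. So for $0<\varepsilon<1$,
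$$
A\alpha_A\le\sum_iA\,P_0\bigl(V_i\ge(1-\varepsilon)A\bigr)+A\,P_0(D\ge\varepsilon A).
$$
By (1) and (5), the sum tends to $C/(1-\varepsilon)$. The last term is at most $\varepsilon^{-1}E_0[D;D\ge\varepsilon A]$, which tends to $0$ by Lemma 1. Letting $\varepsilon\downarrow0$ gives
$$
\limsup_{A\to\infty}A\alpha_A\le C.\tag{13}
$$

Suppose that $\alpha_A=\alpha\to0$. Then $A\to\infty$, because $\alpha_A$ is positive and nonincreasing in $A$. By (12) and (13), each difference
$$
d_i=I_iE_iT_A-\log(C/\alpha)
$$
has $\limsup d_i\le0$. By (11), $\liminf\sum_iq_id_i\ge0$. Hence every $d_i\to0$, which is (4).

Finally, "$\le$" in (3) holds even at levels $\alpha$ that no threshold attains exactly. Fix $C'>C$ and take $A=C'/\alpha$. By (13), $T_A\in\mathcal C_\alpha$ for small $\alpha$. By (12), $\max_iI_iE_iT_A\le\log(C'/\alpha)+o(1)$. Now let $C'\downarrow C$. ∎

## 5. A by-product: near-optimality without (H)

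Lemma 1 and identity (6) use neither (H) nor the particular weights. In this section let $w_1,\dots,w_K$ be any positive numbers, and define $T_A$, $V$ and $D$ with these weights. Put
$$
r_A(T)=\sum_iw_iL_i\,E_iT+A\,P_0(T<\infty).
$$

**Theorem 2.** *Assume only that $F_0,\dots,F_K$ are distinct and that $F_i\ll F_0$. For every $A>\sum_iw_i$,*
$$
E_0[V\wedge A]\ \le\ \inf_Tr_A(T)\ \le\ r_A(T_A)\ \le\ E_0[V\wedge A]+2E_0[D;\,V\ge A].
$$
*The last term tends to $0$ as $A\to\infty$. In particular, $T_A$ minimizes $\sum_iw_iL_iE_iT$ up to $o(1)$ among all tests whose error probability is at most its own.*

*Proof.* By (6), $r_A(T)=E_0G_T$, where
$$
G_T=\sum_iw_i(U^i-U^i_T)+A\,\mathbf 1\{T<\infty\}\ \ge\ V\wedge A .
$$
It remains to show that $G_T\le V\wedge A+2D\,\mathbf 1\{V\ge A\}$ for $T=T_A$.

If $T=\infty$, then $\max_iV_i\le A$. So $G_T=V\le A+D$, and the bound holds.

If $T<\infty$, then $V\ge A$. Let $V_k$ be the largest of the $V_i$. In the sum defining $G_T$, the terms with $i\ne k$ total at most $D$. The $k$th term is zero unless the maximum of $\Lambda_n^k$ occurs before $T$. In that case $w_kU^k<A$, while
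$$
w_kU_T^k\ge w_k\Lambda^k_T\ge A-\sum_{i\ne k}w_i\Lambda_T^i\ge A-D .
$$
So the $k$th term is also at most $D$, and $G_T\le A+2D$.

The error term tends to $0$ by Lemma 1. ∎

**Remark.** Theorem 2 supplies a near-optimality statement in place of Lemma 2.5 in the arXiv version of [FT12], which is too strong as stated. For $K=1$ and prior probability $1/2$, that lemma asserts the following: for every $Q>1/e$ and all small $c>0$, the test $\tau_1\bigl((1-Qc)/(Qc)\bigr)$ exactly minimizes $P_0(T<\infty)+cI_1E_1T$. By (1) and (2), the risk of this test is
$$
c\,\bigl(\log(1/c)+\varkappa_1+\delta_1Q-\log Q+o(1)\bigr).
$$
Since $\delta_1Q-\log Q$ is not constant, the assertion cannot hold for every $Q>1/e$. Theorem 1 itself is unaffected, as Section 4 shows.
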